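\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\xR}{\mathbb{R}}
\newcommand{\xT}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\dd x}
\newcommand{\dydx}{\dd y\dd x}
\newcommand{\fract}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\mez}{\frac12}
\newcommand{\ME}{\widetilde{E}_k}
\newcommand{\Bd}{\mathcal{B}}

\title{The virial theorem for water waves\\ from the Dirichlet principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
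We give a short proof of the virial identity of Alazard and Zuily for the
nonlinear water-wave equations. At each time the velocity potential $\phi$
minimizes an energy. The identity says that the energy of
$\lambda\phi(x,\lambda y)$ is stationary at $\lambda=1$. One computation
covers finite and infinite depth. It requires no Rellich identity, no second
derivative of $\phi$ and no decay estimate at large depth, and it applies
unchanged over an uneven bottom.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is about the balance between the kinetic and the potential energy
of water waves. For linear waves the two have the same time average.
Rayleigh~\cite{Rayleigh} found that this fails at finite amplitude, and
Starr~\cite{Starr} and Platzman~\cite{Platzman} studied the discrepancy for
progressive waves. Benjamin and Olver~\cite{BO} derived an identity of virial
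type from the scaling symmetry of the equations; see also
Longuet-Higgins~\cite{LH} and Oliveras and Calatola-Young~\cite{OC} for other
derivations of their conservation laws.

Alazard and Zuily~\cite{AZ} proved an exact identity, valid for every regular
solution, which restores the balance once the vertical and horizontal parts of
the kinetic energy are weighted in the ratio $3:1$. They applied it to the
equipartition of energy and to the Rayleigh--Taylor instability, and
Yang~\cite{Yang} extended it to two fluids with surface tension. The proof
in~\cite{AZ} rests on a weighted Rellich identity. In infinite depth it also
needs a decay estimate, obtained by Fourier analysis.

We replace both steps by the remark that a differentiable function of one
variable has zero derivative at an interior minimum. The weights $1$ and $3$
then appear as the exponents in a change of variables. The ingredients are
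classical. The functional that we minimize goes back, for water waves, at
least to Miles~\cite{Miles}, and is closely related to Luke's
Lagrangian~\cite{Luke}. Rescaling a critical point to obtain an integral
identity is the device of Fock~\cite{Fock} and Derrick~\cite{Derrick}. Our
contribution is to combine the two, with a dilation of the vertical variable
alone.

\subsection{The equations}

Let $d\ge1$, $g\in\xR$, $h\in(0,+\infty]$ and $\xT^d=\xR^d/(2\pi\mathbb Z)^d$.
The fluid fills the domain
\[
\Omega(t)=\{(x,y)\in\xT^d\times\xR:\ -h<y<\eta(t,x)\}.
\]
We call $\Sigma(t)$ the graph of $\eta(t,\cdot)$, and write $f|_{y=\eta}$ for
the function $x\mapsto f(x,\eta(x))$. The velocity is $\nabla_{x,y}\phi$, where
\[
\Delta_{x,y}\phi=0\ \text{ in }\Omega,\qquad \phi|_{y=\eta}=\psi,\qquad
\partial_y\phi|_{y=-h}=0\ \text{ if }h<+\infty.
\]
As in \cite{AZ}, $\phi$ is the variational solution of this problem. This
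means that $\phi|_{y=\eta}=\psi$, that $\nabla_{x,y}\phi\in L^2(\Omega)$, and that
\begin{equation}\label{var}
\iint_\Omega\nabla_{x,y}\phi\cdot\nabla_{x,y}v\dydx=0
\quad\text{whenever }\nabla_{x,y}v\in L^2(\Omega)\text{ and }v|_{y=\eta}=0.
\end{equation}

\subsection{Hamiltonian formulation}

Set
\[
B=(\partial_y\phi)|_{y=\eta},\qquad V=(\nabla_x\phi)|_{y=\eta},\qquad
G(\eta)\psi=B-V\cdot\nabla_x\eta .
\]
In the variables of Zakharov~\cite{Zakharov} and Craig--Sulem~\cite{CS}, the
water-wave system is
\begin{equation}\label{system}
\partial_t\eta=G(\eta)\psi,\qquad \partial_t\psi+g\eta+N=0,
\end{equation}
where $N=\mez|V|^2-\mez B^2+B\,V\cdot\nabla_x\eta$. Since
$V\cdot\nabla_x\eta=B-G(\eta)\psi$, we may also write
\begin{equation}\label{N}
N=\mez\big(|V|^2+B^2\big)-B\,G(\eta)\psi .
\end{equation}

\begin{defi}[regular solutions, \cite{AZ}]\label{D:regular}
A solution of \eqref{system} on $[0,T]$ is regular if it belongs to
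$C^0([0,T];H^s(\xT^d)\times H^s(\xT^d))$ for some $s>2+d/2$ and if, at each
time, $\eta$ has mean zero and $\inf\eta>-h/2$.
\end{defi}

\begin{rema}\label{R:regular}
We use only two standard regularity properties of these solutions.

$i)$ The functions $\eta$ and $\psi$ are $C^1$ in time with values in
$L^2(\xT^d)$. Indeed, the time derivatives given by \eqref{system} are
continuous with values in $H^{s-1}$ (see \cite[Chapter~3]{Lannes}).

$ii)$ At each time, $\eta\in C^1(\xT^d)$ and $\phi\in C^1(\overline\Omega)$.
Indeed, $\eta$ and $\psi$ are $C^{1,\alpha}$ for some $\alpha>0$, and a
harmonic function with $C^{1,\alpha}$ data on a $C^{1,\alpha}$ boundary is
$C^{1,\alpha}$ up to that boundary \cite[\S8.11]{GT}. Near the bottom, $\phi$
is smooth by even reflection.
\end{rema}

\subsection{Virial theorem}

The potential energy, the modified kinetic energy and the bottom energy are
\begin{gather*}
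E_p=\frac g2\int_{\xT^d}\eta^2\dx,\qquad
\ME=\iint_{\Omega}\Big(\frac14|\nabla_x\phi|^2+\frac34(\partial_y\phi)^2\Big)\dydx,\\
\Bd=\frac h4\int_{\xT^d}|\nabla_x\phi(x,-h)|^2\dx\ \text{ if }h<+\infty,
\qquad \Bd=0\ \text{ if }h=+\infty .
\end{gather*}
Here is the main theorem of \cite{AZ}.

\begin{theo}[Virial theorem]\label{T:virial}
Let $d\ge1$, $g\in\xR$ and $h\in(0,+\infty]$. Every regular solution of
\eqref{system} on $[0,T]$ satisfies, at each time $t\in[0,T]$,
\begin{equation}\label{virial}
\mez\fract\int_{\xT^d}\eta\psi\dx=\ME-E_p+\Bd .
\end{equation}
\end{theo}

\begin{rema}
The two properties in Remark~\ref{R:regular} hold as soon as $s>1+d/2$, so the
proof below is valid in that larger range. It makes no use of the mean value
of $\eta$.
\end{rema}

\subsection{Plan of the paper}

Section~\ref{S:2} contains the whole proof of Theorem~\ref{T:virial}.
Section~\ref{S:3} gives three variants, which that proof does not use. In
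Appendix~\ref{S:A} we compare the argument with the multiplier method.

\section{The virial theorem}\label{S:2}

We fix the time and omit it from the notation. When $h=+\infty$, all terms
evaluated at $y=-h$ are to be deleted.

\subsection{The Dirichlet principle}

For $w\in C^1(\overline\Omega)$ with $\nabla_{x,y}w\in L^2(\Omega)$, put
\[
J(w)=\mez\iint_\Omega|\nabla_{x,y}w|^2\dydx-\int_{\xT^d}w|_{y=\eta}\,G(\eta)\psi\dx .
\]
The following lemma is the classical Dirichlet principle for the Neumann
problem. No boundary condition is imposed on $w$.

\begin{lemm}\label{L:Dirichlet}
For every such $w$, one has $J(w)\ge J(\phi)$.
\end{lemm}

\begin{proof}
Let $v=w-\phi$. Green's formula reads
\begin{equation}\label{Green}
\iint_\Omega\nabla_{x,y}v\cdot\nabla_{x,y}\phi\dydx
=\int_{\xT^d}v|_{y=\eta}\,G(\eta)\psi\dx .
\end{equation}
If $v$ has bounded support, this is the divergence theorem for
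$v\nabla_{x,y}\phi$. The general case follows from \eqref{var}, because $v$ is
the sum of a function with bounded support and a function vanishing near
$\Sigma$. Expanding the square in $J(\phi+v)$ and using \eqref{Green}, we get
$J(w)-J(\phi)=\mez\iint_\Omega|\nabla_{x,y}v|^2\dydx\ge0$.
\end{proof}

\subsection{Proof of the virial theorem}\label{S:2.2}

Extend $\phi$ slightly across $\partial\Omega$ as a $C^1$ function. Any such
extension will do.\footnote{For instance, for small $z>0$, set
$\phi(x,\eta(x)+z)=3\phi(x,\eta(x)-z)-2\phi(x,\eta(x)-2z)$, and do likewise at
the bottom. This is the usual reflection formula \cite{Hestenes}; the values
and the first derivatives match at $z=0$.\label{F:ext}}
For $\lambda$ close to $1$, define on $\overline\Omega$
\[
\phi_\lambda(x,y)=\lambda\,\phi(x,\lambda y).
\]
Taking $\lambda y$ as the new vertical variable, we find
\begin{equation}\label{Jlambda}
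\begin{aligned}
J(\phi_\lambda)&=\mez\int_{\xT^d}\int_{-\lambda h}^{\lambda\eta(x)}
\Big(\lambda|\nabla_x\phi|^2+\lambda^3(\partial_y\phi)^2\Big)\dydx\\
&\quad-\lambda\int_{\xT^d}\phi(x,\lambda\eta(x))\,G(\eta)\psi\dx .
\end{aligned}
\end{equation}
The region of integration differs from $\Omega$ only by bounded layers along
$\partial\Omega$, even when $h=+\infty$, and $\nabla_{x,y}\phi$ is uniformly
continuous on these layers. So \eqref{Jlambda} is finite and can be
differentiated in $\lambda$ by Leibniz's rule.

By Lemma~\ref{L:Dirichlet}, $J(\phi_\lambda)$ is smallest at $\lambda=1$. Its
derivative therefore vanishes there:
\begin{align*}
0&=\mez\iint_\Omega\Big(|\nabla_x\phi|^2+3(\partial_y\phi)^2\Big)\dydx
+\frac h2\int_{\xT^d}|\nabla_{x,y}\phi(x,-h)|^2\dx\\
&\quad+\mez\int_{\xT^d}\eta\big(|V|^2+B^2\big)\dx
-\int_{\xT^d}(\psi+\eta B)\,G(\eta)\psi\dx .
\end{align*}
The first line is $2\ME+2\Bd$, since $\partial_y\phi=0$ on the bottom. By
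\eqref{N} and \eqref{system}, the second line is
\[
\int_{\xT^d}\big(\eta N-\psi\,G(\eta)\psi\big)\dx
=-\int_{\xT^d}\big(\eta\,\partial_t\psi+g\eta^2+\psi\,\partial_t\eta\big)\dx
=-\fract\int_{\xT^d}\eta\psi\dx-2E_p .
\]
This is \eqref{virial}, and Theorem~\ref{T:virial} is proved.\qed

\section{Variants of the argument}\label{S:3}

\subsection{Uneven bottom}

Let the bottom be $\{y=-b(x)\}$, with $b\in C^\infty(\xT^d)$ positive. Define
$\phi$ with the condition $\partial_n\phi=0$ there, and replace $h$ by $b(x)$
in the definition of $\Omega$. In Definition~\ref{D:regular}, require
$\eta>-b$ in place of $\inf\eta>-h/2$.

\begin{prop}
In this setting, regular solutions satisfy \eqref{virial} with
\[
\Bd=\frac14\int_{\xT^d}b(x)\,|\nabla_{x,y}\phi(x,-b(x))|^2\dx .
\]
\end{prop}

\begin{proof}
By elliptic regularity for the Neumann problem, $\phi$ is $C^1$ up to the
bottom. Formula \eqref{Green} still holds, since no flux crosses the bottom.
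In \eqref{Jlambda} the lower limit becomes $-\lambda b(x)$, which contributes
$2\Bd$ to the derivative. Nothing else changes.
\end{proof}

\subsection{Vertical translations}

We return to a flat bottom. Translating $\phi$ instead of dilating it gives
the other Rellich identity of \cite[Section~3]{AZ}.

\begin{prop}
For a regular solution,
$\int_{\xT^d}N\dx=\mez\int_{\xT^d}|\nabla_x\phi(x,-h)|^2\dx$, where the
right-hand side is $0$ if $h=+\infty$.
\end{prop}

\begin{proof}
For small $c$, the value of $J$ at the function $\phi(x,y+c)$ is
\[
\mez\int_{\xT^d}\int_{c-h}^{c+\eta(x)}|\nabla_{x,y}\phi|^2\dydx
-\int_{\xT^d}\phi(x,c+\eta(x))\,G(\eta)\psi\dx .
\]
Its derivative vanishes at $c=0$. By \eqref{N}, this is the claim.
\end{proof}

\subsection{Waves on the whole space}

It is noted in \cite{AZ} that the torus can be replaced by $\xR^d$. Our proof
also covers this case.

\begin{prop}
Identity \eqref{virial} holds with $\xT^d$ replaced by $\xR^d$, for solutions
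in $C^0([0,T];H^s(\xR^d)\times H^s(\xR^d))$ with $s>2+d/2$ and $\inf\eta>-h/2$.
\end{prop}

\begin{proof}
We recall two standard facts (see \cite[Chapters~2 and~3]{Lannes}). First,
$\nabla_{x,y}\phi$ is $H^1$ on the part of $\Omega$ lying in any horizontal
strip. Second, \eqref{Green} holds for all $v$ with
$\nabla_{x,y}v\in L^2(\Omega)$ and $v|_{y=\eta}\in H^{1/2}(\xR^d)$; this is the
weak definition of $G(\eta)$. The extension in footnote~\ref{F:ext} preserves
the $H^1$ regularity of the gradient, because $\eta\in W^{2,\infty}$. Hence, by
the Cauchy--Schwarz inequality in $y$,
\[
\|\nabla_{x,y}\phi(\cdot,\mu\eta)-\nabla_{x,y}\phi(\cdot,\eta)\|_{L^2(\xR^d)}^2
\le C|\mu-1|
\]
for $\mu$ near $1$, and the same bound holds with $-h$ in place of $\eta$ if
$h<+\infty$. Now
\[
\int_{\eta}^{\lambda\eta}q(x,y)\dd y=\eta\int_1^\lambda q(x,\mu\eta)\dd\mu
\]
for any continuous $q$, and likewise at the bottom. Take $q=|\nabla_x\phi|^2$,
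$q=(\partial_y\phi)^2$ and $q=\partial_y\phi$ in turn. It follows that
$\phi_\lambda$ has finite Dirichlet integral and a trace in $H^1(\xR^d)$, so
that $J(\phi_\lambda)\ge J(\phi)$. It also follows that \eqref{Jlambda} is
differentiable at $\lambda=1$, with the derivative computed in
\S\ref{S:2.2}. We conclude as before.
\end{proof}

\appendix

\section{Comparison with the multiplier method}\label{S:A}

The tangent to the curve $\lambda\mapsto\phi_\lambda$ at $\lambda=1$ is
$\phi+y\partial_y\phi$. Its two terms are the multipliers by which Laplace's
equation is tested in \cite{AZ}. Thus the two proofs are related in the same
way as Derrick's argument and Pohozaev's identity. (For identities of Pohozaev
type for $G(\eta)$, see \cite{Alazard}.)

The gain comes from changing variables before differentiating. The multiplier
$y\partial_y\phi$ brings in second derivatives of $\phi$, which must then be
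removed by integrating by parts in $y$ and in $x$. It also carries the
unbounded weight $y$. In infinite depth this leaves a flux at $y=-\infty$,
which is handled in \cite[\S2.2]{AZ} by proving that
\[
|y|\int_{\xT^d}|\nabla_{x,y}\phi(x,y)|^2\dx\longrightarrow0
\qquad(y\to-\infty).
\]
In \eqref{Jlambda}, by contrast, $\lambda$ enters the Dirichlet integral only
through two constant factors and the limits of integration. No second
derivative and no weight ever appears, and a lower limit equal to $-\infty$
does not move. The only integration by parts left is Green's formula
\eqref{Green}, which \cite{AZ} also uses. In particular, we need neither the
shape derivative of $G(\eta)$ nor the Hamiltonian structure of \eqref{system},
since $J$ is defined on a fixed domain.

\end{document}
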